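\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[Periodic orbits of oscillating magnetic fields without waists]{Infinitely many periodic orbits in oscillating magnetic fields on surfaces with genus at least two: a proof without waists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Asselle and Benedetti: a non-exact oscillating magnetic field on a surface with genus at least two has infinitely many closed magnetic geodesics on almost every energy level below $\tau_+^*(g,\sigma)$. The proof uses neither Taimanov's existence theorem for local minimizers nor the iteration theory of the Morse index. The mountain passes come directly from the isoperimetric inequality.
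\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable surface with genus at least two, endowed with a Riemannian metric $g$ and a non-exact $2$-form $\sigma$. We orient $M$ so that $\int_M\sigma>0$, and we call $\sigma$ \emph{oscillating} if it is negative somewhere. The \emph{magnetic geodesics} of $(g,\sigma)$ are the solutions of
\begin{equation}\label{eq:mag}
g(\nabla_t\dot\gamma,\,\cdot\,)\ =\ \sigma(\,\cdot\,,\dot\gamma)\,.
\end{equation}
Their energy $k=\frac12|\dot\gamma|^2$ is constant. Two closed magnetic geodesics are \emph{geometrically distinct} if they are not, up to time shifts, iterates of the same one.

Two energy values enter the statement. The \emph{Ma\~n\'e critical value} $c(g,\sigma)$ is the supremum of those $k$ for which some contractible loop $\gamma:\R/T\Z\to M$, with capping disc $D$, satisfies
\begin{equation}\label{eq:mane}
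\int_0^T\Big(\frac12|\dot\gamma|^2+k\Big)\,dt+\int_D\sigma\ <\ 0\,.
\end{equation}
The \emph{Taimanov critical value} $\tau_+(g,\sigma)$ is the supremum of those $k$ for which some finite cover of $M$ contains a positively oriented compact subsurface $\Pi$, not necessarily connected, with
\begin{equation}\label{eq:tai}
\sqrt{2k}\;l(\partial\Pi)+\int_\Pi\sigma\ <\ 0\,.
\end{equation}
Here $l$ denotes length. We put $\tau_+^*(g,\sigma):=\min\{\tau_+(g,\sigma),c(g,\sigma)\}$. A small disc on which $\sigma<0$ shows that this number is positive for oscillating forms. Our purpose is to give a simpler proof of the main result of \cite{AB15}.

\begin{theorem}[Asselle--Benedetti]\label{thm:main}
Suppose that $\sigma$ is non-exact and oscillating. Then almost every energy $k\in(0,\tau_+^*(g,\sigma))$ is the energy of infinitely many geometrically distinct closed magnetic geodesics.
\end{theorem}

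The exact case was settled by Abbondandolo, Macarini, Mazzucchelli and Paternain \cite{AMMP17}, building on \cite{AMP15}. The torus, the sphere and Tonelli systems are treated in \cite{AB17,AABMT17,AM19}. These proofs all descend from Bangert's waist theorem \cite{Ban80} and have three parts. First, one needs a \emph{waist}, that is, a local minimizer of the action, and one shows that its iterates are waists too. Its existence is a theorem of Taimanov \cite{Tai92a,Tai92b}, reproved by geometric measure theory in \cite{CMP04} and extended in \cite{AM19,ABM21}. Second, one shows that high iterates of an orbit are not mountain passes. This uses the iteration theory of index and nullity, the Gromoll--Meyer analysis of degenerate critical circles, and Bangert's homotopy pulling one loop at a time. Third, one builds minimax classes that follow the waists as the energy varies, so that Struwe's monotonicity argument \cite{Str90} applies as in \cite{Con06,Mer10}.

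We keep the idea of taking mountain passes over iterated loops, and we keep Struwe's argument. The three parts are replaced as follows.

\begin{enumerate}
\item \emph{No waist is needed.} Take any subsurface that minimizes the left-hand side of \eqref{eq:tai} up to an error $b/n$. The $n$-th iterate of each of its boundary curves is surrounded by a barrier of height $b$, where $b>0$ does not depend on $n$ (Proposition \ref{prop:barrier}). This follows from the coarea formula and the isoperimetric inequality, applied to winding numbers.

\item \emph{High iterates are excluded by comparing two depths.} A valley, that is, a component of a strict sublevel set, whose boundary contains the $m$-th iterate of an isolated orbit has depth at least $m\delta$ (Proposition \ref{prop:deep}). Our valleys have bounded depth, since one can escape from any loop at bounded cost by attaching a lasso (Lemma \ref{lem:lasso}). Hence $m$ is bounded.

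\item \emph{The minimax paths start from fixed loops.} We apply Struwe's argument to a countable dense set of starting points. The resulting full-measure set of energies serves all starting points at once (Proposition \ref{prop:minimax}).
\end{enumerate}

Beyond elementary surface topology and calculus on the loop space, we use only the positivity of the first eigenfunction of Hill's operator and three textbook facts on perimeter, stated in Section \ref{sec:min}.

Several ingredients are borrowed. The functional in Section \ref{sec:pre} is the one of \cite{Mer10} with the period eliminated, as in \cite{CC24,ABM26}. Concatenation with a loop of negative action is used in \cite{AB15} to show that the action is unbounded from below. The splitting in Section \ref{sec:loc} goes back to \cite{GM69}, and convexity along its fibres is used in \cite[Section 2.1]{AMMP17}. Decompositions of cycles into boundaries and bounds on the number of boundary components appear in \cite{ABM21}, and the isoperimetric inequality gives the barrier around constant loops in \cite{Con06}. Locating a critical point on a separating set is an idea of Ghoussoub and Preiss \cite{GP89}. To our knowledge, the barrier around almost minimizers and the comparison of depths are new in this problem.

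Dimension two is used in Sections \ref{sec:loc} and \ref{sec:min}, where we need the normal variation of a curve to be a scalar and a loop to have winding numbers.

\section{Preliminaries}\label{sec:pre}

Let $\T:=\R/\Z$ and $\Lambda:=H^1(\T,M)$. With the metric $\|\xi\|^2=\int_\T(|\xi|^2+|\nabla_t\xi|^2)\,dt$, this is a complete separable Hilbert manifold. We write $x^m(t):=x(mt)$, and $\T\cdot x$ for the circle of time shifts of $x$. For a loop, or a path defined on $[0,1]$, we set
\[
e(x)\ :=\ \|\dot x\|_{L^2}\ \geq\ l(x)\,.
\]
Equality holds when $x$ has constant speed.

Consider the $1$-form $\xi\mapsto\int_\T\sigma(\xi,\dot x)\,dt$ on $\Lambda$. Its integral along a path $u:[0,1]\times\T\to M$ is $\int u^*\sigma$. Every map $\T^2\to M$ has degree zero, because a map of non-zero degree is injective on real cohomology and $b_1(M)>2$. So the $1$-form has a smooth primitive $\Phi:\Lambda\to\R$, which we choose to vanish on constant loops. For contractible $x$, the number $\Phi(x)$ is the integral of $\sigma$ over a capping disc.

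We use the speed $\lambda=\sqrt{2k}>0$ as parameter and define the \emph{action}
\[
S_\lambda\ :=\ \lambda\, e+\Phi\,.
\]
When $\lambda$ is fixed we write $S$. The action is continuous and invariant under time shifts. Away from constant loops it is smooth, with
\begin{equation}\label{eq:dS}
dS(x)\xi\ =\ \frac{\lambda}{e(x)}\int_\T g(\dot x,\nabla_t\xi)\,dt+\int_\T\sigma(\xi,\dot x)\,dt\,.
\end{equation}
By a \emph{critical point} we always mean a non-constant one. By \eqref{eq:dS}, the critical points are the loops of constant speed which solve \eqref{eq:mag} once they are reparametrized with speed $\lambda$. Thus they correspond to the closed magnetic geodesics with energy $\lambda^2/2$.

Iterating a homotopy from $x$ to $y$ gives
\begin{equation}\label{eq:iter}
S(x^m)-S(y^m)\ =\ m\,\big(S(x)-S(y)\big)\qquad\text{for freely homotopic }x,y\,.
\end{equation}
In particular $S(x^m)=mS(x)$ when $x$ is contractible.

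A short loop $x$ lies in a ball on which $\sigma$ has a primitive of norm $O(l(x))$, so that $|\Phi(x)|=O(l(x)^2)$. Hence there is $l_0=l_0(\lambda)>0$ such that
\begin{equation}\label{eq:l0}
l\ \geq\ l_0\quad\text{on}\quad\Lambda^*:=\big\{x\in\Lambda\ \big|\ x\text{ is non-contractible or }S(x)<0\big\}\,.
\end{equation}
The set $\Lambda^*$ is open.

When we concatenate paths $x_1,\dots,x_r$, not all constant, we give $x_i$ the fraction $e(x_i)/\sum_je(x_j)$ of the unit time. Then $x_i$ contributes $e(x_i)\sum_je(x_j)$ to the integral of the squared speed. It follows that $e$ is additive, and that the concatenation depends continuously on the factors in $H^1$, even when one of them shrinks to a point.

\begin{lemma}\label{lem:lasso}
Suppose that some contractible loop has negative action. For every $h>0$ there is $A>0$ such that each non-constant $x\in\Lambda$ can be joined to $\{S<S(x)-h\}$ by a path in $\{S\leq S(x)+A\}$.
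\end{lemma}

\begin{proof}
Let $d$ be the diameter of $M$. By iteration we find a contractible loop $\mu$ with $S(\mu)<-h-2\lambda d$. Fix a path $(\mu_s)_{s\in[0,1]}$ of loops based at $\mu(0)$ from the constant loop to $\mu$, and put $A:=2\lambda d+\max_sS(\mu_s)$.

Given $x$, let $\zeta:[0,1]\to M$ be a minimizing geodesic from $x(0)$ to $\mu(0)$, and let $\zeta_s(t):=\zeta(st)$. Follow first the loops $x*\zeta_s*\zeta_s^{-1}$ and then the loops $x*\zeta*\mu_s*\zeta^{-1}$. Since the geodesic segments sweep out no area, the actions of these loops are
\[
S(x)+2\lambda s\,l(\zeta)\qquad\text{and}\qquad S(x)+2\lambda\, l(\zeta)+S(\mu_s)\,.
\]
These numbers are at most $S(x)+A$, and the final one is less than $S(x)-h$.
\end{proof}

\section{The Palais--Smale condition}\label{sec:pal}

We need the following standard facts (compare \cite{Con06,Mer10}), whose proof is short enough to include.

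\begin{lemma}\label{lem:ps}
\begin{enumerate}
\item The flow $\varphi_t$ of $-\nabla S$ is defined on $\Lambda^*$ for all $t\geq0$ and preserves $\Lambda^*$.
\item If $x_i\in\Lambda^*$, $\sup_ie(x_i)<\infty$ and $\|\nabla S(x_i)\|\to0$, then a subsequence of $(x_i)$ converges to a critical point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The flow preserves homotopy classes and does not increase $S$, so it preserves $\Lambda^*$. By \eqref{eq:dS},
\begin{equation}\label{eq:grad}
\|\nabla e\|\ \leq\ 1\,,\qquad\|\nabla S\|\ \leq\ \lambda+\|\sigma\|_\infty\,e\,.
\end{equation}
By Gronwall's lemma, on a bounded time interval a flow line has bounded $e$, and hence finite length. As $\Lambda$ is complete and $e\geq l_0$ along the line, it can be continued.

(2) Embed $M$ isometrically in some $\R^N$, and let $P(q)$ be the orthogonal projection onto $T_qM$. Along a subsequence, $x_i\to x$ uniformly and weakly in $H^1$. The vector fields $\xi_i:=P(x_i)(x_i-x)$ are bounded in $H^1$ and tend to zero uniformly. Inserting them in \eqref{eq:dS}, we get $\int\langle\dot x_i,\dot\xi_i\rangle\,dt\to0$. Since
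\[
\langle\dot x_i,\dot\xi_i\rangle\ =\ \langle\dot x_i,\dot x_i-\dot x\rangle+O\big(|\dot x_i|^2\,|x_i-x|\big)\,,
\]
this gives $e(x_i)\to e(x)$. So the convergence is strong, $e(x)\geq l_0$ and $\nabla S(x)=0$.
\end{proof}

\section{The action functional near critical points}\label{sec:loc}

The next lemma reduces the study of the sublevel set near an iterate to the study near the orbit itself. It requires no non-degeneracy.

\begin{lemma}\label{lem:local}
Let $\gamma$ be a critical point, let $m\in\N$, and let $\Omega$ be a connected component of $\{S<S(\gamma^m)\}$ with $\gamma^m\in\partial\Omega$. Then there are loops $x$ arbitrarily close to $\gamma$ such that $x^m\in\Omega$.
\end{lemma}

\begin{proof}
Put $L:=l(\gamma)$ and $T:=mL$. Since $M$ is orientable, Fermi coordinates along $\gamma$ define a local diffeomorphism $\Psi:(\R/L\Z)\times(-\varepsilon,\varepsilon)\to M$ with $\Psi(s,0)=\gamma(s/L)$. We write
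\[
\Psi^*g=G(s,y)^2ds^2+dy^2,\qquad\Psi^*\sigma=d\big(\Theta(s,y)\,ds\big)\,,
\]
where $G(s,0)=1$ and $\Theta(s,0)=0$. To a small $\xi=(p,y)\in H^1(\R/T\Z,\R^2)$ we associate the $T$-periodic curve $t\mapsto\Psi(t+p(t),y(t))$, rescaled to period one. This is a chart of $\Lambda$ centred at $\gamma^m$, in which we denote the action by $f$. The function $f$ is invariant under the translation $\xi\mapsto\xi(\cdot+L)$, which is a time shift, and the $L$-periodic $\xi$ represent $m$-th iterates of loops near $\gamma$. So we must find arbitrarily small $L$-periodic elements of $\Omega$.

We first compute the Hessian $Q$ of $f$ at $0$. Integrals are taken over $[0,T]$, the symbol $[\,\cdot\,]$ denotes the mean value, and $O(j)$ stands for $O(\|\xi\|_{C^1}^j)$ with $\xi$ smooth. The speed of the curve is
\[
v\ =\ G(t+p,y)(1+\dot p)+\tfrac12\dot y^2+O(3)\ =\ 1+v_1+O(2)\,,
\]
where $v_1:=\dot p+G_y(t,0)\,y$. From $T\int v^2=(\int v)^2+T\int(v-[v])^2$ we get
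\[
e\ =\ \Big(T\int v^2\Big)^{1/2}\ =\ \int v+\frac12\int(v_1-[v_1])^2+O(3)\,.
\]
With $H:=\lambda(G-1)+\Theta$, Stokes' theorem then yields
\[
f(\xi)-f(0)=\int H(t+p,y)(1+\dot p)+\frac\lambda2\int\Big(\dot y^2+(v_1-[v_1])^2\Big)+O(3)\,.
\]
We have $H(s,0)=0$, and $H_y(s,0)=0$ because $df(0)=0$. Therefore, with the $L$-periodic function $q:=H_{yy}(\cdot,0)$,
\[
Q(\xi)\ =\ \int\big(\lambda\dot y^2+qy^2\big)+\lambda\int(v_1-[v_1])^2\,.
\]
By density this holds for all $\xi\in H^1$. Let $\nu$ be the lowest eigenvalue of $-\lambda\frac{d^2}{dt^2}+q$ on $L$-periodic functions, and let $y_0>0$ be a corresponding eigenfunction. Integration by parts gives Jacobi's identity, valid for all $T$-periodic $y$, and we obtain
\begin{equation}\label{eq:Q}
Q(\xi)\ =\ \nu\int y^2+\lambda\int y_0^2\Big(\frac{d}{dt}\frac{y}{y_0}\Big)^2+\lambda\int(v_1-[v_1])^2\,.
\end{equation}

\emph{Case $\nu<0$.} Choose an $L$-periodic $p_0$ such that $\dot p_0+G_y(t,0)y_0$ is constant. By \eqref{eq:Q} we have $Q(p_0,y_0)<0$, so $f$ is strictly concave in the direction $(p_0,y_0)$ on a ball $B$ around $0$. Let $\zeta\in B$ be any non-zero multiple of $(p_0,y_0)$. Since $df(0)=0$, we have $f(\pm\zeta)<f(0)$. Pick $\xi\in\Omega$ so small that the two segments from $\pm\zeta$ to $\xi\pm\zeta$ lie in $B\cap\{f<f(0)\}$. The concave function $r\mapsto f(\xi+r\zeta)$ is at most $f(\xi)$ on $[0,1]$ or on $[-1,0]$. So one of the points $\xi\pm\zeta$ lies in $\Omega$, and hence so does one of the points $\pm\zeta$.

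\emph{Case $\nu\geq0$.} Let $\hat\xi:=\frac1m\sum_{j=1}^m\xi(\cdot+jL)$ and $W:=\{\xi\,|\,\hat\xi=0\}$. By \eqref{eq:Q} we have $Q\geq0$. If $\xi\in W$ and $Q(\xi)=0$, then $y$ is a multiple of $y_0$, so $y=\hat y=0$. Then $\dot p$ is constant, so $p$ is constant and $p=\hat p=0$. Thus $Q$ is positive on $W\setminus\{0\}$. As $Q$ is the sum of $\lambda\|\xi\|_{H^1}^2$ and a weakly continuous form, it is coercive on $W$.

Consequently there is a ball $B$ around $0$ such that $f$ is convex on each slice $B\cap(\xi+W)$. Take $\xi\in B\cap\Omega$. Its $m$ translates lie in the same slice and have the same action, so $f\leq f(\xi)$ on their convex hull. Hence $\hat\xi\in\Omega$. Finally, $\hat\xi$ is $L$-periodic and $\|\hat\xi\|_{H^1}\leq\|\xi\|_{H^1}$, which can be taken arbitrarily small.
\end{proof}

\section{Iteration of critical points}\label{sec:ite}

We can now show that the valleys adjacent to a high iterate are deep.

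\begin{proposition}\label{prop:deep}
Let $\gamma\in\Lambda^*$ be a critical point such that $\T\cdot\gamma$ is isolated in the critical set. There is $\delta>0$ such that, for every $m\in\N$ and every connected component $\Omega$ of $\{S<S(\gamma^m)\}$ with $\gamma^m\in\partial\Omega$,
\[
\inf_\Omega S\ \leq\ S(\gamma^m)-m\delta\,.
\]
\end{proposition}

\begin{proof}
Choose $\rho>0$ so small that the closed $2\rho$-neighborhood $\mathcal U$ of $\T\cdot\gamma$ lies in $\Lambda^*$, contains no other critical point, and is such that $e$ and $S$ are bounded on it. By Lemma \ref{lem:ps} there is $\varepsilon>0$ with $\|\nabla S\|\geq\varepsilon$ on the shell of points whose distance from $\T\cdot\gamma$ lies in $[\rho,2\rho]$. Put $\delta:=\varepsilon\rho$.

Lemma \ref{lem:local} provides $x$ within distance $\rho$ of $\gamma$ with $x^m\in\Omega$. By \eqref{eq:iter} we have $S(x)<S(\gamma)$. The flow line $\varphi_t(x)$ must leave $\mathcal U$. Otherwise $\|\nabla S\|$ would tend to zero along a sequence of its points, and Lemma \ref{lem:ps} would give a critical point in $\mathcal U$ with action below $S(\gamma)$. So the line crosses the shell, where it loses at least $\varepsilon\rho$ of action. By \eqref{eq:iter}, the path $t\mapsto\varphi_t(x)^m$ stays in $\Omega$ and reaches $\{S\leq S(\gamma^m)-m\delta\}$.
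\end{proof}

\section{Almost minimizers on surfaces}\label{sec:min}

For a compact subsurface $\Pi\subset M$ with smooth, possibly empty, boundary, consider Taimanov's functional and its infimum
\[
\mathcal T(\Pi)\ :=\ \lambda\,l(\partial\Pi)+\int_\Pi\sigma\,,\qquad\mathcal T_*\ :=\ \inf\mathcal T\ \geq\ -\int_M|\sigma|\,.
\]
We regard the components of $\partial\Pi$ as elements of $\Lambda$ by parametrizing them with constant speed and with the boundary orientation.

The total variation of $w\in L^1(M)$ and the perimeter of a measurable set $E$ are
\[
V(w):=\sup\Big\{\int_Mw\,d\eta\ \Big|\ \eta\in\Omega^1(M),\ \|\eta\|_\infty\leq1\Big\}\,,\qquad\per(E):=V(1_E)\,.
\]
Note that $\per(E)=\per(M\setminus E)$. We write $|E|$ for the area and use three classical facts (see \cite[Chapter 3]{AFP00}, and \cite{MPPP07} for the Riemannian setting).

\begin{itemize}
\item \emph{Coarea formula.} If $w$ is integer valued, $V(w)=\sum_{j\in\Z}\per(\{w\geq j\})$.
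\item \emph{Approximation.} A set $E$ of finite perimeter is the $L^1$-limit of smooth subsurfaces whose boundary lengths tend to $\per(E)$. In particular, $\lambda\per(E)+\int_E\sigma\geq\mathcal T_*$.
\item \emph{Isoperimetric inequality.} There is $\kappa>0$ such that $\per(E)\geq\kappa\sqrt{|E|}$ whenever $|E|\leq|M|/2$.
\end{itemize}

The following proposition takes the place of the existence of waists and of their persistence under iteration.

\begin{proposition}\label{prop:barrier}
There is $b>0$ with the following property. Let $n\in\N$, let $\mathcal T(\Pi)<\mathcal T_*+b/n$, and let $\alpha$ be a component of $\partial\Pi$. Then every path in $\Lambda$ from $\alpha^n$ to $\{S<S(\alpha^n)-b\}$ meets $\{S\geq S(\alpha^n)+b\}$.
\end{proposition}

\begin{proof}
Fix $v_0\in(0,|M|/2]$ with $\|\sigma\|_\infty\sqrt{v_0}\leq\lambda\kappa/2$, and put $b:=\lambda\kappa\sqrt{v_0}/4$. For an integer-valued function $w$ with $V(w)<\infty$, let
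\[
v(w)\ :=\ \int_M\operatorname{dist}\big(w,[0,n]\big)\,d\mathrm{area}\,.
\]
We claim that
\begin{equation}\label{eq:lower}
\lambda V(w)+\int_Mw\,\sigma\ \geq\ n\mathcal T_*+2b\sqrt{v(w)/v_0}\qquad\text{if }v(w)\leq v_0\,.
\end{equation}
Set $E_j:=\{w\geq j\}$ for $j\geq1$ and $E_j:=\{w<j\}$ for $j\leq0$. By the coarea formula, the left-hand side of \eqref{eq:lower} equals
\[
\sum_{j\geq1}\Big(\lambda\per(E_j)+\int_{E_j}\sigma\Big)+\sum_{j\leq0}\Big(\lambda\per(E_j)-\int_{E_j}\sigma\Big)\,.
\]
Each of the terms with $1\leq j\leq n$ is at least $\mathcal T_*$. The areas of the remaining sets $E_j$ add up to $v(w)\leq v_0$. So each of the remaining terms is at least
\[
\lambda\kappa\sqrt{|E_j|}-\|\sigma\|_\infty|E_j|\ \geq\ \tfrac12\lambda\kappa\sqrt{|E_j|}\,.
\]
The subadditivity of the square root now gives \eqref{eq:lower}.

Suppose that a path $(u_s)_{s\in[0,1]}$ with $u_0=\alpha^n$ stays in $\{S<S(u_0)+b\}$ and ends in $\{S<S(u_0)-b\}$. Both conditions are open, so we may assume that $u:[0,1]\times\T\to M$ is smooth. For a regular value $q$ of $u$, let $d_s(q)$ be the number of its preimages in $[0,s]\times\T$, counted with the sign of the Jacobian. By the area formula, $s\mapsto d_s$ is continuous in $L^1(M)$, and
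\[
\int_Md_s\,\omega\ =\ \int_{[0,s]\times\T}u^*\omega\qquad\text{for every }\omega\in\Omega^2(M)\,.
\]
Consider the integer-valued functions $w_s:=n1_\Pi+d_s$. By Stokes' theorem,
\[
\int_Mw_s\,d\eta\ =\ n\int_{\partial\Pi\setminus\alpha}\eta+\int_{u_s}\eta\qquad\text{for every }\eta\in\Omega^1(M)\,.
\]
Since $l(u_s)\leq e(u_s)$ and $n\,l(\alpha)=e(u_0)$, we deduce
\[
V(w_s)\ \leq\ n\,l(\partial\Pi)+e(u_s)-e(u_0)\,.
\]
Moreover $\int_Mw_s\,\sigma=n\int_\Pi\sigma+\Phi(u_s)-\Phi(u_0)$. Therefore
\[
\lambda V(w_s)+\int_Mw_s\,\sigma\ \leq\ n\mathcal T(\Pi)+S(u_s)-S(u_0)\,.
\]
Together with \eqref{eq:lower} and $n\mathcal T(\Pi)<n\mathcal T_*+b$, this gives
\begin{equation}\label{eq:rise}
S(u_s)-S(u_0)\ >\ -b+2b\sqrt{v(w_s)/v_0}\qquad\text{if }v(w_s)\leq v_0\,.
\end{equation}
The function $s\mapsto v(w_s)$ is continuous and vanishes at $s=0$. It never takes the value $v_0$, since \eqref{eq:rise} would then give $S(u_s)>S(u_0)+b$. So \eqref{eq:rise} applies at $s=1$ and gives $S(u_1)>S(u_0)-b$, a contradiction.
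\end{proof}

It remains to select a suitable boundary component.

\begin{lemma}\label{lem:comp}
Suppose that $\mathcal T_*<0$. There is $a>0$ such that every $\Pi$ with $\mathcal T(\Pi)<\mathcal T_*/2$ has a boundary component $\alpha$ which is non-contractible or satisfies $S(\alpha)\leq-a$.
\end{lemma}

\begin{proof}
The boundary is not empty, as $\mathcal T(\emptyset)=0$ and $\mathcal T(M)>0$. Suppose that all its components $\alpha_i$ are contractible. Then $\alpha_i=\varepsilon_i\,\partial D_i$ for embedded closed discs $D_i$ and signs $\varepsilon_i$. Since $M$ is not a sphere, any two of these discs are nested or disjoint, so they do not cover $M$. The function $1_\Pi-\sum_i\varepsilon_i1_{D_i}$ does not jump across any $\alpha_i$, so it equals a constant $d$ almost everywhere. Evaluating it outside the discs, we find $d\in\{0,1\}$. Hence
\[
\sum_iS(\alpha_i)\ =\ \mathcal T(\Pi)-d\int_M\sigma\ <\ \mathcal T_*/2\,.
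\]
From $\mathcal T(\Pi)<0$ we also get $\lambda\,l(\partial\Pi)\leq\int_M|\sigma|$. By \eqref{eq:l0}, at most $N:=(\lambda l_0)^{-1}\int_M|\sigma|$ of the $\alpha_i$ have negative action. One of them therefore has action at most $-a$, where $a:=|\mathcal T_*|/(2N)$.
\end{proof}

\section{The minimax values}\label{sec:minmax}

Let $I=(0,\lambda_0)$, where $\lambda_0$ is such that $S_{\lambda_0}$ is negative at some contractible loop. For $\lambda\in I$, a non-constant loop $\beta$ and $r\in\Z$, we define
\[
c_\lambda(\beta,r)\ :=\ \inf\Big\{\max_{s\in[0,1]}S_\lambda(u_s)\ \Big|\ u\in C^0([0,1],\Lambda),\ u_0=\beta,\ S_\lambda(u_1)<r\Big\}\,.
\]
This number is finite by Lemma \ref{lem:lasso}. It is non-decreasing in $\lambda$, since $S_\lambda$ grows with $\lambda$ while the class of paths shrinks. Fix a countable dense set $\mathcal D\subset\Lambda$ of non-constant loops. By Lebesgue's theorem there is a set $I'\subset I$ of full measure at whose points all the functions $\lambda\mapsto c_\lambda(\beta,r)$, with $\beta\in\mathcal D$ and $r\in\Z$, are differentiable.

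\begin{proposition}\label{prop:minimax}
Let $\lambda\in I'$, let $\beta$ be any non-constant loop and let $r\in\Z$. Suppose that $c:=c_\lambda(\beta,r)>S(\beta)$, and that $\beta$ is non-contractible or $c<0$. Let $\Omega$ be the connected component of $\{S<c\}$ containing $\beta$. Then $S\geq r$ on $\Omega$, and $\partial\Omega$ contains a critical point. This point lies in $\Lambda^*$ and has action $c$.
\end{proposition}

\begin{proof}
The set $\Omega$ is open and path connected, and $S=c$ on $\partial\Omega$, so that $\overline\Omega\subset\Lambda^*$. By the definition of $c$, the set $\Omega$ does not meet $\{S<r\}$, and $c_\lambda(\cdot,r)=c$ on all of $\Omega$. So we may assume that $\beta\in\mathcal D$.

Put $R:=2+\frac{d}{d\lambda}c_\lambda(\beta,r)$. For every small $\varepsilon>0$ there is a path $u$ with $u_0=\beta$, with $S(u_1)\leq S_{\lambda+\varepsilon}(u_1)<r$, and with
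\begin{equation}\label{eq:struwe}
S(u_s)+\varepsilon\,e(u_s)\ =\ S_{\lambda+\varepsilon}(u_s)\ \leq\ c+R\varepsilon\qquad\text{for all }s\,.
\end{equation}
For small $\varepsilon$ this path lies in $\Lambda^*$. The path $s\mapsto\varphi_1(u_s)$ starts in $\Omega$ and ends in $\{S<r\}$, hence outside $\Omega$. So $\varphi_1(u_s)\in\partial\Omega$ for some $s$.

For this $s$ we have $S(u_s)\geq S(\varphi_1(u_s))=c$. Thus \eqref{eq:struwe} yields $e(u_s)\leq R$ and
\[
\int_0^1\big\|\nabla S(\varphi_t(u_s))\big\|^2dt\ =\ S(u_s)-c\ \leq\ R\varepsilon\,.
\]
The flow segment $\varphi_{[0,1]}(u_s)$ therefore has length at most $\sqrt{R\varepsilon}$. By the last estimate and \eqref{eq:grad}, it contains a point $z_\varepsilon\in\Lambda^*$ with
\[
\|\nabla S(z_\varepsilon)\|\leq\sqrt{R\varepsilon}\,,\qquad\operatorname{dist}(z_\varepsilon,\partial\Omega)\leq\sqrt{R\varepsilon}\,,\qquad e(z_\varepsilon)\leq R+\sqrt{R\varepsilon}\,.
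\]
Letting $\varepsilon\to0$ and applying Lemma \ref{lem:ps}, we obtain a critical point in the closed set $\partial\Omega$.
\end{proof}

\section{Proof of the main theorem}\label{sec:fin}

It suffices to fix $0<k_0<\tau_+^*(g,\sigma)$ and to prove the statement for almost every speed $\lambda\in I:=(0,\sqrt{2k_0})$.

Since $k_0<\tau_+(g,\sigma)$, inequality \eqref{eq:tai} holds at $k_0$ for a subsurface of some connected finite cover. We replace $M$ by this cover. The genus is still at least two, $c(g,\sigma)$ is unchanged, and infinitely many distinct closed orbits on the cover project to infinitely many distinct closed orbits. Now $\mathcal T_*<0$ for all $\lambda\in I$. Since $k_0<c(g,\sigma)$, some contractible loop satisfies \eqref{eq:mane} at $k_0$. In view of the inequality $\sqrt{2k_0}\,e\leq e^2/(2T)+k_0T$, its rescaling to period one has $S_{\sqrt{2k_0}}<0$. So Section \ref{sec:minmax} applies to $I$.

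Fix $\lambda\in I'$ and suppose that there are only finitely many closed magnetic geodesics with speed $\lambda$. The critical set then consists of the circles $\T\cdot\gamma_j^m$, with $m\in\N$, for finitely many loops $\gamma_j$. Only finitely many of these circles meet a given sublevel set of $e$, so each of them is isolated. Let $\delta>0$ satisfy Proposition \ref{prop:deep} for all those $\gamma_j$ which lie in $\Lambda^*$. Let $b$ and $a$ be given by Proposition \ref{prop:barrier} and Lemma \ref{lem:comp}, and let $A$ be given by Lemma \ref{lem:lasso} for $h=b+1$.

For each $n\in\N$ choose $\Pi_n$ with
\[
\mathcal T(\Pi_n)\ <\ \min\{\mathcal T_*+b/n,\ \mathcal T_*/2\}\,,
\]
and a boundary component $\alpha_n$ as in Lemma \ref{lem:comp}. Put
\[
\beta_n:=\alpha_n^n\,,\qquad r_n:=\lfloor S(\beta_n)-b\rfloor\,,\qquad c_n:=c_\lambda(\beta_n,r_n)\,.
\]
Proposition \ref{prop:barrier} and Lemma \ref{lem:lasso} give
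\[
S(\beta_n)+b\ \leq\ c_n\ \leq\ S(\beta_n)+A\,.
\]
If $\alpha_n$ is contractible, then $c_n\leq A-na$. If it is not, then neither is $\beta_n$, since $\pi_1(M)$ has no torsion. So Proposition \ref{prop:minimax} applies for all large $n$. It gives a component $\Omega_n$ of $\{S<c_n\}$ containing $\beta_n$, with
\[
\inf_{\Omega_n}S\ \geq\ r_n\ >\ c_n-(A+b+1)\,,
\]
and a critical point $z_n\in\partial\Omega_n\cap\Lambda^*$ with action $c_n$.

The set $\Omega_n$ is invariant under time shifts, because $\T$ is connected. So we may assume that $z_n=\gamma_j^m$ for some $j$ and $m$ depending on $n$. Here $\gamma_j\in\Lambda^*$, since a contractible loop with non-negative action has no iterate in $\Lambda^*$. Proposition \ref{prop:deep} now yields
\[
m\delta\ <\ A+b+1\,.
\]
Hence the $z_n$ range over a finite set. As $z_n$ has action $c_n$ and is freely homotopic to $\beta_n$, the numbers $c_n$ are bounded and the loops $\beta_n$ lie in finitely many free homotopy classes.

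The first conclusion and the estimate $c_n\leq A-na$ show that $\alpha_n$ is non-contractible for all large $n$. Fix a hyperbolic metric on $M$. In this metric, the shortest loop freely homotopic to $\beta_n$ is the $n$-th iterate of a closed geodesic, so its length tends to infinity with $n$. This contradicts the second conclusion, and Theorem \ref{thm:main} is proved. \qed

\end{document}
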